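# The k-row grammic monoids and a sharp tropical bound for plactic identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Malheiro proved that the action of a word on the first row of Young tableaux is determined by its longest weakly increasing subsequences on alphabet intervals. They deduced that the grammic monoid of rank $n$ has the same identities as the $n\times n$ upper triangular tropical matrices. We extend their description to the first $k$ rows, for every $k$. For $k\le n/2$, we then prove that the resulting monoid satisfies all identities of $d\times d$ upper triangular tropical matrices if and only if $d\ge k(n-k)+1$. For the plactic monoid the exact threshold is $\lfloor n^2/4\rfloor+1$. In particular, for every $n\ge4$, the plactic monoid of rank $n$ and the $n\times n$ upper triangular tropical matrices generate different varieties. This answers an open question.

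## 1. Introduction

Throughout, $n\ge2$, $[p,q]=\{p,\dots,q\}$, $[n]=[1,n]$ and $\max\emptyset=-\infty$. Let $UT_d$ be the monoid of $d\times d$ upper triangular matrices over the tropical semiring $(\mathbb R\cup\{-\infty\},\max,+)$. Write $\operatorname{var}S$ for the semigroup variety generated by $S$, and put $\mathbf V_d=\operatorname{var}UT_d$. Thus $\mathbf V_d\subseteq\mathbf V_{d+1}$.

Let $P(w)$ be the tableau obtained from $w\in[n]^*$ by Schensted row insertion. The first row is the one into which letters are inserted. The plactic monoid $\mathbb P_n$ identifies words with the same tableau. Choffrut's grammic monoid $\mathbb G_n$ [C] identifies words that act in the same way on first rows.

### Previous results

- Johnson and Malheiro [JM] proved that two words are equal in $\mathbb G_n$ exactly when, for every interval $[p,q]$, their longest weakly increasing subsequences with letters in $[p,q]$ have equal length. They deduced that $\operatorname{var}\mathbb G_n=\mathbf V_n$. Volkov [V] had shown that $\operatorname{var}\mathbb G_3=\operatorname{var}\mathbb P_3$.
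- Johnson and Kambites [JK] constructed a faithful tropical representation of $\mathbb P_n$ and proved
$$\mathbf V_n\subseteq\operatorname{var}\mathbb P_n\subseteq\mathbf V_{\lfloor n^2/4\rfloor+1}.$$
- Aird proved that the varieties $\mathbf V_d$ are distinct [A1]. He also proved that $\mathbf V_{n+1}\not\subseteq\operatorname{var}\mathbb P_n$, in [A1] for $n=4$ and in [A2] in general.

So the least $d$ with $\mathbb P_n\in\mathbf V_d$ was known only to lie between $n$ and $\lfloor n^2/4\rfloor+1$. Whether $\operatorname{var}\mathbb P_n=\mathbf V_n$ is recorded as open in [JM], where the question is traced to [CKKMO] and [I2]. The case $n=4$ is part of [JK, Question 4.8]. I know of no earlier answer for any $n\ge4$.

### New results

The first $k$ rows of a tableau after an insertion depend only on the inserted letter and the first $k$ rows beforehand. Hence $[n]^*$ acts on tableaux with at most $k$ rows, by inserting and discarding whatever is bumped out of row $k$.

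For $1\le k\le n$, write $u\equiv_kv$ if $u$ and $v$ act identically. Equivalently, $P(wu)$ and $P(wv)$ have the same first $k$ rows for all $w$. Define the *$k$-row grammic monoid* by
$$\mathbb G_{n,k}=[n]^*/{\equiv_k}.$$
Then $\mathbb G_{n,1}=\mathbb G_n$, $\mathbb G_{n,n}=\mathbb P_n$, and $\mathbb G_{n,k}$ is a quotient of $\mathbb G_{n,k+1}$.

Let $g_j(w;p,q)$ be the largest total length of $j$ disjoint, possibly empty, weakly increasing subsequences of $w$ with letters in $[p,q]$.

Order the $j$-subsets of $[n]$ by comparing their increasing lists coordinatewise. For $w=w_1\cdots w_\ell$, define a tropical matrix indexed by these subsets:
$$\Phi_j(w)_{I,J}=\max_{I\le K_1\le\dots\le K_\ell\le J}\#\{t:w_t\in K_t\}.\tag{1}$$
Splitting a chain into two parts shows that $\Phi_j(uv)=\Phi_j(u)\otimes\Phi_j(v)$. The $\Phi_j$ are the blocks of the representation in [JK, §2].

**Theorem A.** *For $1\le k\le n$ and $u,v\in[n]^*$, the following are equivalent.*

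*(a) $u\equiv_kv$.*

*(b) $g_j(u;p,q)=g_j(v;p,q)$ for all $j\le k$ and $1\le p\le q\le n$.*

*(c) $\Phi_j(u)=\Phi_j(v)$ for all $j\le k$.*

The main theorem of [JM] is the case $k=1$.

**Theorem B.** *Let $h=\lfloor n/2\rfloor$. For $1\le k\le h$,*
$$\mathbb G_{n,k}\in\mathbf V_d\iff d\ge k(n-k)+1.$$
*Moreover,*
$$\operatorname{var}\mathbb G_{n,1}\subsetneq\dots\subsetneq\operatorname{var}\mathbb G_{n,h}=\operatorname{var}\mathbb G_{n,h+1}=\dots=\operatorname{var}\mathbb P_n.$$

**Corollary C.** *The monoid $\mathbb P_n$ satisfies all identities of $UT_d$ if and only if $d\ge\lfloor n^2/4\rfloor+1$. For $n\ge4$, the variety $\operatorname{var}\mathbb P_n$ strictly contains $\mathbf V_n=\operatorname{var}\mathbb G_n$ and is not equal to any $\mathbf V_d$.*

Thus the upper bound of Johnson and Kambites is sharp in every rank, and Volkov's equality fails in every rank above $3$.

Section 2 proves Theorem A. Sections 3 and 4 contain the main work: the construction of an identity of $UT_{k(n-k)}$ that fails in $\mathbb G_{n,k}$. Section 5 completes the proofs.

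## 2. Proof of Theorem A

We use Greene's theorem [G], together with the standard fact that deleting all letters greater than $q$ commutes with insertion:
$$g_j(w;1,q)=\#\{\text{entries}\le q\text{ in the first }j\text{ rows of }P(w)\}.\tag{2}$$
Note also that $g_j(w;p,q)=g_{q-p+1}(w;p,q)$ when $j>q-p+1$, since both count all letters in $[p,q]$.

For a chain in (1), call the sequence of $i$th smallest elements of $K_1,\dots,K_\ell$ its $i$th *track*. A position $t$ with $w_t\in K_t$ is *matched* by exactly one track. The letters matched by one track form a weakly increasing subsequence.

**Lemma 1** (compare [JK, §2] for $p=1$). *If $j\le q-p+1$, then*
$$\Phi_j(w)_{[p,p+j-1],[q-j+1,q]}=g_j(w;p,q).$$

*Proof.* The tracks give the inequality $\le$.

Conversely, take $j$ disjoint weakly increasing subsequences with letters in $[p,q]$. Extend them to weakly increasing functions $f_1,\dots,f_j:[\ell]\to[p,q]$. Sorting the $j$ values at each position preserves monotonicity. We may therefore assume that $f_1\le\dots\le f_j$, and that $w_t\in\{f_1(t),\dots,f_j(t)\}$ at every chosen position $t$. Put
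$$f'_1=f_1,\qquad f'_i=\max(f_i,f'_{i-1}+1),\qquad f''_i=\min(f'_i,q-j+i).$$
Both new families are weakly increasing in $t$ and strictly increasing in $i$. So the sets $K_t=\{f''_1(t),\dots,f''_j(t)\}$ form a chain of $j$-subsets of $[p,q]$.

It suffices to show that $f_i(t)\in K_t$. Induction on $i$ gives
$$[f_i(t),f'_i(t)]\subseteq\{f'_1(t),\dots,f'_i(t)\},$$
so $f_i(t)=f'_l(t)$ for some $l$. If $f'_l(t)\le q-j+l$, this value is $f''_l(t)$. Otherwise $K_t$ contains the whole interval $[q-j+l,q]$, which contains $f_i(t)$. ∎

**(c) implies (a).** For every $w$ and $j\le k$ we have $\Phi_j(wu)=\Phi_j(wv)$. Apply Lemma 1 and (2).

**(a) implies (b).** We may assume $j\le q-p+1$. Put $I=[p,p+j-1]$ and $J=[q-j+1,q]$. Let $w$ be the $M$th power of the decreasing word on $I$, where $M>|u|,|v|$.

If $K\ge I$, then $\Phi_j(w)_{[j],K}=jM$. Otherwise $\min K<p$. In that case the first track matches nothing and each other track matches at most $M$ letters, so $\Phi_j(w)_{[j],K}\le(j-1)M$. Therefore
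$$g_j(wu;1,q)=jM+\max_{K\ge I}\Phi_j(u)_{K,J}=jM+g_j(u;p,q).$$
The same holds for $v$, and the two left sides agree by (2).

**(b) implies (c).** We lift to ordinary matrices, as in geometric RSK [NY], and use Fekete's reduction of minors to minors with consecutive indices [FP].

Let $E$ be the Pascal matrix, $E_{ab}=\binom{b-1}{a-1}$. Its minor with rows $I$ and columns $J$ is positive if $I\le J$ and zero otherwise [GV]. Let $Z_a$ be the diagonal matrix with an indeterminate $z$ in position $a$ and $1$ elsewhere. Write $\Delta_{I,J}$ for the minors of the ordinary product
$$EZ_{w_1}EZ_{w_2}\cdots Z_{w_\ell}E.$$
By Cauchy–Binet, $\Delta_{I,J}$ is a polynomial with nonnegative coefficients and degree $\Phi_j(w)_{I,J}$, where $\deg0=-\infty$.

We show that $\Phi_j(w)_{I,J}$ is determined by the numbers $g_i(w;p,q)$ with $i\le j$. Use induction on $j$, and then on $(\max I-\min I)+(\max J-\min J)$. We may assume $I\le J$. If both sets are intervals, Lemma 1 applies.

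Suppose $I$ is not an interval. Let $a=\min I$ and $c=\max I$, and choose $b\notin I$ with $a<b<c$. Put $L=I\setminus\{a,c\}$ and $J'=J\setminus\{\min J\}$. Writing unions by juxtaposition, the three-term Plücker relation gives
$$\Delta_{Lac,J}\,\Delta_{Lb,J'}=\Delta_{Lab,J}\,\Delta_{Lc,J'}+\Delta_{Lbc,J}\,\Delta_{La,J'}.$$
Here $\Delta_{Lb,J'}\ne0$, since $Lb\le Lc\le J'$. There is no cancellation on the right. Taking degrees therefore expresses $\Phi_j(w)_{I,J}$ in terms of five entries covered by the induction hypothesis.

If instead $J=Lac$ is not an interval, use the transposed relation with $I'=I\setminus\{\max I\}$. The required factor $\Delta_{I',Lb}$ is nonzero because $I'\le La\le Lb$. This proves Theorem A. ∎

## 3. Signals, tests and coloured posets

A path contributing to a product in $UT_N$ changes state at most $N-1$ times. By contrast, $g_k$ is an optimum over $N=k(n-k)$ positions arranged in a rectangle, as we show in (6) below. We will construct two inputs whose difference cannot be detected with fewer than $N$ readings.

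The tests below follow the description of tropical products by linear forms in [DJK].

A *signal* with $m$ colours is a word $W=W_1\cdots W_T$ whose letters, called *frames*, are vectors in $\mathbb Z^m$. The coordinate $W_t(b)$ has *colour* $b$. Let $e_b$ denote the $b$th unit vector.

A *test* $\tau$ is a sequence of $r\ge0$ *steps* $(\lambda_i,\kappa_i)\in\mathbb R^m\times\mathbb R$. A *placement* of $\tau$ in $W$ is a choice of times $1\le t_1<\dots<t_r\le T$. Its weight is
$$\sum_i\langle\lambda_i,W_{t_i}\rangle+\sum_i\kappa_it_i.$$
We call these two sums the *signal part* and the *time part*. Let $\tau(W)$ be the maximum weight. Step $i$ *reads* colour $b$ if $\lambda_i(b)\ne0$.

For a run $\sigma$ of consecutive steps, let $\kappa(\sigma)$ be the sum of their coefficients $\kappa_i$. Translating these steps by $e$ changes the time part by $e\kappa(\sigma)$. This gives the following rule.

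> **Replacement rule.** Let $U,U'$ be signals of equal length. Take a placement of $\tau$ in $AUB$, and let $\sigma$ consist of the steps placed in $U$. If $\sigma(U)=\sigma(U')$, then $\tau(AU'B)$ is at least the weight of this placement.

The next lemma is a form of the flanking argument behind the known identities of $UT_d$ [I1, O].

**Lemma 2 (masking).** *Let $F\subset\mathbb Z$ be finite and $R\ge0$. There are one-colour signals $A,B$ such that, for every test $\tau$ with at most $R$ steps, $\tau(AfB)$ is independent of $f\in F$.*

*Proof.* For $R=0$, take $A$ and $B$ empty. Suppose the signals $U(f)=AfB$ work for $R$, and let $Z$ be the concatenation of all of them. We claim that the signals $ZU(f)Z$ work for $R+1$.

Take an optimal placement of $\tau$ in $ZU(f)Z$, and let $f'\in F$. If at most $R$ steps lie in the middle factor, apply the replacement rule. Otherwise all steps lie there. Translate them to the copy of $U(f)$ in the left $Z$ if $\kappa(\tau)\le0$, and to the copy in the right $Z$ otherwise. The weight does not decrease, and the middle factor is no longer used.

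In both cases $\tau(ZU(f')Z)\ge\tau(ZU(f)Z)$. Symmetry gives equality. ∎

A *coloured poset* is a finite poset $Q$ with a surjection $\chi:Q\to[m]$ whose fibres are chains. Let $q_b$ be the number of elements of colour $b$. We call $m$ the *last* colour.

A *schedule* is a map $t:Q\to[T]$ such that
$$x<y\quad\Longrightarrow\quad(t(x),\chi(x))<(t(y),\chi(y))\ \text{ lexicographically}.$$
It suffices to check this for covering pairs. Distinct elements of the same colour receive distinct times. The *score* of a signal of length $T$ is the maximum weight of a schedule:
$$S_Q(W)=\max_t\sum_{x\in Q}W_{t(x)}(\chi(x)).$$

A test is *$Q$-deficient* if, for some colour $b$, fewer than $q_b$ of its steps read $b$.

**Definition.** The coloured poset $Q$ is *hard* if, for every $R\ge1$, there are signals $W,W'$ of equal length such that

- $S_Q(W)\ne S_Q(W')$;
- $\tau(W)=\tau(W')$ for every $Q$-deficient test with at most $R$ steps.

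We call $W,W'$ *$R$-witnesses*. They have the same schedules, so both scores are finite.

A single point is hard, with one-frame witnesses $0$ and $1$. We now give two operations that preserve hardness.

### Splitting the last colour

Let $Q$ have $m$ colours. A coloured poset $\widehat Q$ with $m+1$ colours is a *splitting* of $Q$ if there is an order-preserving surjection $\pi:\widehat Q\to Q$ with the following properties.

**(S1)** The fibre over an element of colour $b<m$ is one element of colour $b$. The fibre over an element $x$ of colour $m$ is a pair $x^-<x^+$, of colours $m$ and $m+1$ respectively.

**(S2)** Every covering pair of $Q$ is the image of a comparable pair of $\widehat Q$.

**Lemma 3.** *A splitting of a hard coloured poset is hard.*

*Proof.* We first check that
$$t\text{ is a schedule of }Q\iff t\circ\pi\text{ is a schedule of }\widehat Q.\tag{3}$$
Note that $\chi(\pi x)=\min(\chi(x),m)$.

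Suppose $t$ is a schedule and $x<y$ in $\widehat Q$. If $\pi x=\pi y$, the colours of $x,y$ are $m,m+1$, as required. Otherwise $\pi x<\pi y$, and the required inequality follows because $\chi(\pi x)<\chi(\pi y)$ implies $\chi(x)<\chi(y)$.

Conversely, suppose $t\circ\pi$ is a schedule. By (S2), every covering pair of $Q$ satisfies the weak lexicographic inequality. Equality would give two distinct elements of $\widehat Q$ with the same colour and time, which is impossible. This proves (3).

*Construction.* Take $R$-witnesses $W,W'$ for $Q$, of length $T$. Let $F$ be the set of their entries of colour $m$, and take $A,B$ from Lemma 2. Let $H$ be a large integer.

For a frame $\mathbf w=(w_1,\dots,w_m)$ with $w_m\in F$, define a *block* $\Gamma(\mathbf w)$ with $m+1$ colours. It consists of a head followed by a tail.

- The *head* is the single frame $(w_1,\dots,w_{m-1},-H,-H)$.
- In the *tail*, colour $m$ spells $Aw_mB$. Call the frame of the displayed $w_m$ *marked*. Colour $m+1$ equals $0$ at the marked frame. All other entries of the tail are $-H$.

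Call the entries set to $-H$ *fillers*. All blocks have the same length $\ell$. For another large integer $L$, put
$$V=\Gamma(W_1)\cdots\Gamma(W_T),\qquad \widehat W_s=V_s+Ls(e_m-e_{m+1}).$$
Define $V'$ and $\widehat W'$ from $W'$ in the same way.

*Scores.* The weight of a schedule $\hat t$ on $\widehat W$ is its weight on $V$ minus
$$L\sum_{x\in Q:\ \chi(x)=m}\bigl(\hat t(x^+)-\hat t(x^-)\bigr).$$
This penalty is zero if $\hat t$ is constant on the fibres of $\pi$, and at least $L$ otherwise.

Call a schedule *good* if it is constant on fibres and uses no filler. A good schedule puts colours below $m$ on heads, and colours $m,m+1$ on marked frames. In each block the head precedes the marked frame. So, by (3), recording block numbers gives a weight-preserving bijection from good schedules to schedules of $Q$ on $W$. In particular, good schedules exist.

Choose $H$ so large that, for both signals, every fibre-constant schedule using a filler is worse than a good schedule. Then choose $L$ so large that the same holds for every schedule that is not fibre-constant. We obtain
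$$S_{\widehat Q}(\widehat W)=S_Q(W)\ne S_Q(W')=S_{\widehat Q}(\widehat W').$$

*Tests.* The term $Ls(e_m-e_{m+1})$ can be absorbed into the coefficients $\kappa_i$ without changing any $\lambda_i$. It therefore suffices to show $\tau(V)=\tau(V')$ for each $\widehat Q$-deficient test $\tau$ with at most $R$ steps.

Let $\sigma$ be a run of consecutive steps of $\tau$. Its value on the tail of $\Gamma(\mathbf w)$ is a maximum of finitely many affine functions of $w_m$. This value is constant if $\sigma$ does not read $m$. By Lemma 2, it is also constant on $F$ if $\sigma$ does not read $m+1$, because the colours below $m$ are constant on the tail.

A placement in the whole block puts either no step or just the first step on the head. Hence $\sigma(\Gamma(\mathbf w))$ can be written as a maximum of finitely many affine functions of $\mathbf w$ such that

- $w_b$, for $b<m$, occurs only if $\sigma$ reads $b$;
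- $w_m$ occurs only if $\sigma$ reads both $m$ and $m+1$.

Grouping the steps of $\tau$ by blocks gives
$$\tau(V)=\max_{\tau=\sigma_1\cdots\sigma_r}\ \max_{t_1<\dots<t_r}\ \sum_i\Bigl(\sigma_i(\Gamma(W_{t_i}))+\ell(t_i-1)\kappa(\sigma_i)\Bigr),$$
where the runs $\sigma_i$ are nonempty. Expand each $\sigma_i(\Gamma(\cdot))$ into its affine pieces. This expresses $\tau(V)$ as a finite maximum of terms $c+\tau_0(W)$, where $c$ is a constant and $\tau_0$ is a test with at most $R$ steps. The same list of pairs $(c,\tau_0)$ expresses $\tau(V')$ in terms of $W'$.

For $b<m$, the test $\tau_0$ has no more steps reading $b$ than $\tau$ has. The number of its steps reading $m$ is at most the smaller of the numbers of steps of $\tau$ reading $m$ and reading $m+1$. Both of these colours have $q_m$ elements in $\widehat Q$. So every $\tau_0$ is $Q$-deficient, and $\tau(V)=\tau(V')$. ∎

### Adjoining a minimum

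**Lemma 4.** *Let $Q$ be hard, with $m\ge2$ colours. Let $Q^+$ be obtained by adjoining a new least element $z$ of the last colour $m$. Then $Q^+$ is hard.*

*Proof.* We prepend a signal that attracts the element $z$, and that also draws a reading of colour $m$ away from the old witnesses.

*Construction.* Take $R$-witnesses $W,W'$ for $Q$. Let $B$ consist of $R$ frames with entries so negative that $S_Q(WB)=S_Q(W)$ and $S_Q(W'B)=S_Q(W')$. Let the integer $H\ge1$ bound the absolute values of all entries of $W,W',B$.

For an integer $C$ specified below, put
$$H_i=C^{R+1-i}H\quad(1\le i\le R),\qquad E=CH_1,\qquad M=CE.$$
Let $o$ be the frame $-Ee_m$. With products and powers denoting concatenation, define
$$Z_i=\prod_{b<m}\ \prod_{\epsilon=\pm1}o^R\,(o+\epsilon H_ie_b)\,o^R,\qquad Y=o^R\,(-Me_m)\,o^R\,(Me_m),$$
and let $A=Z_1\cdots Z_RY$. Call the frames of $A$ other than $o$ *spikes*.

The length $T$ of $AWB$ does not depend on $C$, so we may set
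$$C=(4T+3)Rm+2R+2|Q|.$$
We show that $AWB$ and $AW'B$ are $R$-witnesses for $Q^+$.

*Scores.* There are three possibilities for the time of $z$.

1. It is the last frame of $A$. Since $m$ is the last colour, the other elements then form an arbitrary schedule of $Q$ in $WB$. The best weight is $M+S_Q(W)\ge M-|Q|H$.
2. It is later. The weight is then at most $(|Q|+1)H$.
3. It is earlier. Then $z$ contributes at most $-E$, at most one element contributes $M$, and every other contribution is at most $H_1$. The weight is at most $M-E+|Q|H_1$.

As $C>2|Q|+1$, the first option is best. Thus $S_{Q^+}(AWB)=M+S_Q(W)$, and likewise for $W'$. The two scores differ.

*Tests.* Let $\tau$ be $Q^+$-deficient, with at most $R$ steps. Among its optimal placements in $AWB$, choose one with the least sum of times. We claim that **the steps placed in $W$ form a $Q$-deficient test**. Given this, the replacement rule yields $\tau(AW'B)\ge\tau(AWB)$, and symmetry finishes the proof.

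Suppose the claim fails. Then each colour $b$ is read at least $q_b$ times inside $W$. Since $\tau$ is $Q^+$-deficient, exactly $q_m\ge1$ of its steps read $m$, and all of them lie in $W$.

Divide the steps into *clusters* $G_1,G_2,\dots$, the maximal runs placed at consecutive times. Let $G_s$ be the first cluster that reads $m$. Then $s\le R$. The cluster $G_s$ meets $W$ and has at most $R$ steps, so it does not reach the last frame of $B$. Each of $G_1,\dots,G_s$ can therefore be shifted one place to the right, with the other clusters fixed.

Let $G$ be one of these clusters. Suppose its signal part has absolute value at most $\Delta$ both before and after this shift. Optimality gives $\kappa(G)\le2\Delta$. Consequently, if we translate $G$ to the left and its new signal part is $\Sigma$, then
$$\text{change in weight}\ \ge\ \Sigma-(2T+1)\Delta.\tag{4}$$
By our choice of placement, every left translation that preserves the order of the steps must strictly decrease the weight.

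*Step 1: for $i<s$, the cluster $G_i$ starts in $Z_1\cdots Z_i$.*

Use induction on $i$, and suppose that $G_i$ starts after $Z_i$. It does not read $m$. Let $\alpha$ be the largest $|\lambda_j(b)|$ over its steps $j$ and the colours $b<m$. After $Z_i$, all entries of colours below $m$ have absolute value at most $H_{i+1}$. So we may take $\Delta=Rm\alpha H_{i+1}$.

Translate $G_i$ so that a step attaining $\alpha$ lands on the spike of $Z_i$ with the corresponding colour and sign. If $\alpha=0$, use any spike of $Z_i$. The other steps of $G_i$ land on copies of $o$.

This move preserves the order of the steps. Indeed, for $i>1$, the cluster $G_{i-1}$ starts before $Z_i$, the two clusters have at most $R$ steps together, and $Z_i$ begins with $o^R$.

The new signal part is $\alpha H_i=C\alpha H_{i+1}\ge(2T+1)\Delta$. By (4) the weight does not decrease, a contradiction.

*Step 2: moving $G_s$.*

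Over the steps $j$ of $G_s$, put
$$\alpha=\max_{j,\ b<m}|\lambda_j(b)|,\qquad\beta=\max_j|\lambda_j(m)|.$$
The cluster $G_s$ lies in $YWB$, since it meets $W$ and $Y$ has more than $R$ frames. Its steps reading $m$ lie in $W$, and colours below $m$ vanish on $Y$. So we may take $\Delta=Rm(\alpha+\beta)H$.

Consider two left translations of $G_s$. Both preserve the order of the steps, as in Step 1, because $G_{s-1}$ (if present) starts before $Z_R$.

First, put a step attaining $\alpha$ on the corresponding spike of $Z_R$. The new signal part satisfies
$$\Sigma_1\ge\alpha H_R-R\beta E.$$

Second, put a step attaining $\beta$ on the spike of $Y$ with the corresponding sign. No step lands on the other spike of $Y$. The other entries of colour $m$ that are used have absolute value at most $E$, and those of the remaining colours have absolute value at most $H$. So
$$\Sigma_2\ge\beta M-R\beta E-\Delta.$$

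By (4), the sum of the two changes in weight is at least
$$C\alpha H+(C-2R)\beta E-(4T+3)Rm(\alpha+\beta)H.$$
This is nonnegative by the choice of $C$, since $E\ge H$. So one of the two translations does not decrease the weight. This contradiction proves the claim. ∎

### Rectangles

Let $D_{a,b}=[a]\times[b]$, with the product order. Its *diagonals* are the sets of cells $(r,s)$ on which $s-r$ is constant.

**Proposition 5.** *For $1\le a\le b$, the poset $D_{a,b}$ has a hard colouring whose colour classes are its diagonals, and whose last colour is the diagonal $s-r=b-a$.*

*Proof.* The poset $D_{1,1}$ is a point. Every other case is reached by the following two moves.

*From $D_{a,b}$ to $D_{a,b+1}$.* Put $c=b-a$, and define $\pi:D_{a,b+1}\to D_{a,b}$ by
$$\pi(r,s)=\begin{cases}(r,s),&s-r\le c,\\(r,s-1),&s-r>c.\end{cases}$$
The two parts of the domain are translated onto the parts $s-r\le c$ and $s-r\ge c$ of the target. Every covering pair of the target lies in one of these parts, which gives (S2).

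The covering pairs joining the two parts of the domain are
$$(r,r+c)<(r,r+c+1)\quad\text{and}\quad(r,r+c+1)<(r+1,r+c+1).$$
Pairs of the first kind are exactly the two-element fibres. Pairs of the second kind map to $(r,r+c)<(r+1,r+c+1)$. So $\pi$ preserves order.

Colour $D_{a,b+1}$ as prescribed by (S1). Its colour classes are its diagonals, and the last is $s-r=c+1$. Apply Lemma 3.

*From $D_{a,a+1}$ to $D_{a+1,a+1}$.* Let $D^-=D_{a+1,a+1}\setminus\{(1,1)\}$, and define $\pi:D^-\to D_{a,a+1}$ by
$$\pi(r,s)=\begin{cases}(r,s),&s>r,\\(r-1,s),&s\le r.\end{cases}$$
The two parts are translated onto the parts $s-r\ge1$ and $s-r\le1$ of the target, which gives (S2).

The covering pairs $(r,r+1)<(r+1,r+1)$ are exactly the two-element fibres. The other covering pairs joining the two parts are $(r,r)<(r,r+1)$ for $r\ge2$, and they map to $(r-1,r)<(r,r+1)$.

So $D^-$ is a splitting of $D_{a,a+1}$. Its colour classes are its diagonals, and its last colour is the main diagonal. It is hard by Lemma 3. Now adjoin $(1,1)$ using Lemma 4. ∎

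## 4. The separating identities

**Proposition 6.** *Let $1\le k\le n/2$ and $N=k(n-k)$. There is an identity in $2(n-1)$ variables that holds in $UT_N$ and fails in $\mathbb G_{n,k}$.*

*Proof.* Colour $D=D_{k,n-k}$ as in Proposition 5. It has $N$ cells and $n-1$ colours. Take $N$-witnesses $W,W'$, of length $T$. Let the integer $H$ bound the absolute values of their entries, and put $L=2NH+N$. In variables $x_b,y_b$, for $b\in[n-1]$, define
$$\omega(W)=\prod_{t=1}^T\ \prod_{b=1}^{n-1}y_b^{\,L-W_t(b)}\,x_b\,y_b^{\,L+W_t(b)},\tag{5}$$
with both products in increasing order. Our identity is $\omega(W)=\omega(W')$.

**The identity holds in $UT_N$.** Substitute matrices $X_b,Y_b$ for the variables. We may assume that all their entries on or above the diagonal are finite. The general case follows by letting entries tend to $-\infty$.

For such a matrix $Y$ and for $s\ge N$,
$$(Y^s)_{ij}=\max_{i=i_0<\dots<i_r=j}\ \max_{0\le l\le r}\bigl(Y_{i_0i_1}+\dots+Y_{i_{r-1}i_r}+(s-r)Y_{i_li_l}\bigr).$$
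Hence, for $|e|\le H$, each entry of $Y_b^{L-e}X_bY_b^{L+e}$ above the diagonal is a maximum of finitely many affine functions of $e$. The diagonal entries do not depend on $e$.

For a frame $\mathbf w$ with entries in $[-H,H]$, let
$$\mathsf M(\mathbf w)=\prod_bY_b^{L-w_b}X_bY_b^{L+w_b}.$$
Its diagonal entries $d_i$ are independent of $\mathbf w$. A path from $i$ to $j>i$ uses at most $j-i$ off-diagonal entries of the $n-1$ factors. So $\mathsf M(\mathbf w)_{ij}$ is a maximum of finitely many affine functions, each involving at most $j-i$ coordinates of $\mathbf w$.

With $t_0=0$ and $t_{r+1}=T+1$, the $(i,j)$ entry of $\mathsf M(W_1)\cdots\mathsf M(W_T)$ equals
$$\max_{i=i_0<\dots<i_r=j}\ \max_{1\le t_1<\dots<t_r\le T}\left(\sum_{l=1}^r\mathsf M(W_{t_l})_{i_{l-1}i_l}+\sum_{l=0}^r(t_{l+1}-t_l-1)d_{i_l}\right).$$
Expanding into affine pieces gives a finite maximum of terms $c+\tau(W)$, with the same list of pairs $(c,\tau)$ for $W'$.

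Each such $\tau$ has at most $N-1$ steps, and at most $N-1$ nonzero coefficients $\lambda_l(b)$ in total. Since $\sum_bq_b=N$, it is $D$-deficient. So $\tau(W)=\tau(W')$, and the identity holds.

**A formula for $g_k$.** Give the cell $(r,s)\in D$ the *type* $p(r,s)=k+s-r$. Types label the diagonals by $[n-1]$, in general in a different order from the colours.

For a word $w$ of length $\ell$, let $|w|_a$ count its letters $a$, and put
$$h_p(t)=|w_1\cdots w_t|_p-|w_1\cdots w_t|_{p+1}.$$
We claim that
$$g_k(w;1,n)=\sum_{a>n-k}|w|_a+\max_\theta\sum_{x\in D}h_{p(x)}(\theta(x)),\tag{6}$$
where $\theta$ ranges over the weakly order-preserving maps $D\to[0,\ell]$.

By Lemma 1, the left side is the largest number of positions matched by a chain $K_1\le\dots\le K_\ell$ of $k$-subsets. Let $a_r(t)$ be the $r$th largest element of $K_t$. Chains correspond bijectively to maps $\theta$, by
$$\theta(r,s)=\#\{t:a_r(t)\le k+s-r\},\qquad a_r(t)=k+1-r+\#\{s:\theta(r,s)<t\}.$$
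Telescoping gives
$$\mathbf 1_{w_t=a_r(t)}=\mathbf 1_{w_t=n+1-r}+\sum_{s:\ t\le\theta(r,s)}\bigl(\mathbf 1_{w_t=k+s-r}-\mathbf 1_{w_t=k+s-r+1}\bigr).$$
Summing over $r$ and $t$ proves (6).

**The identity fails in $\mathbb G_{n,k}$.** If the diagonal of colour $b$ has type $p$, substitute
$$x_b\mapsto\bigl(p\,(p-1)\cdots1\bigr)^{2L},\qquad y_b\mapsto n\,(n-1)\cdots(p+1).$$
Let $w,w'\in[n]^*$ be the images of $\omega(W),\omega(W')$. Call the image of the factor indexed by $(t,b)$ in (5) a *segment* of colour $b$. The segments occur in lexicographic order of $(t,b)$.

Each segment contains every letter exactly $2L$ times. So $w$ and $w'$ have the same content, and all the functions $h_p$ vanish at segment boundaries.

Consider the segment $(t,b)$, where colour $b$ has type $p$. Along it, $h_p$ falls to $-(L-W_t(b))$, rises to its maximum $L+W_t(b)$, and returns to $0$. For $p'\ne p$, the letters $p'+1$ and $p'$ occur in adjacent pairs in that order, so $h_{p'}\le0$ throughout the segment.

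Suppose $\theta$ puts every cell strictly inside a segment of its own colour. The two cells of a covering pair have different colours, so their segments occur in strictly increasing order. The indices $t$ of the segments therefore form a schedule of $D$, and
$$\sum_xh_{p(x)}(\theta(x))\le NL+S_D(W).$$
Equality is attained by taking an optimal schedule and placing each cell at the peak of its segment.

For any other $\theta$, some cell contributes at most $0$. The sum is then at most
$$(N-1)(L+H)<NL-NH\le NL+S_D(W).$$
So the maximum in (6) is $NL+S_D(W)$. The same argument applies to $w'$, and hence
$$g_k(w;1,n)-g_k(w';1,n)=S_D(W)-S_D(W')\ne0.$$
By (2), the first $k$ rows of $P(w)$ and $P(w')$ have different total lengths. Thus $w\not\equiv_kw'$. ∎

## 5. Proofs of Theorem B and Corollary C

**The threshold.** Let $k\le h=\lfloor n/2\rfloor$. Proposition 6 shows that $\mathbb G_{n,k}\notin\mathbf V_d$ for $d\le k(n-k)$.

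For the converse we use the chain argument of [DJK] and [JK]. A chain of distinct $j$-subsets of $[n]$ has at most $j(n-j)+1$ members, because the sum of the elements strictly increases along it. Every path of finite weight in a product of matrices $\Phi_j(w)$ lies in such a chain $\mathcal C$.

The $(I,J)$ entry of the product is therefore the maximum, over chains $\mathcal C$ containing $I$ and $J$, of the corresponding entry in the product of the $\mathcal C\times\mathcal C$ submatrices. These submatrices are upper triangular. So the image of $\Phi_j$ satisfies every identity of $UT_{j(n-j)+1}$.

For $j\le k\le h$ we have $j(n-j)\le k(n-k)$. Theorem A now gives $\mathbb G_{n,k}\in\mathbf V_{k(n-k)+1}$.

**Strict inclusions.** The quotient maps give $\operatorname{var}\mathbb G_{n,k}\subseteq\operatorname{var}\mathbb G_{n,k+1}$. For $k<h$ the two thresholds differ, so the inclusion is strict.

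**Equality from $h$ onwards.** It remains to show that every identity of $\mathbb G_{n,h}$ holds in $\mathbb P_n$. We use a duality between $\Phi_j$ and $\Phi_{n-j}$. For $j=1$, compare the paired representations in [CKKMO] and [I2].

Put $\bar a=n+1-a$ and $I^*=\{\bar a:a\notin I\}$. Complementation and reflection each reverse the order on subsets of a fixed size. So $I\mapsto I^*$ is an order isomorphism from $(n-j)$-subsets to $j$-subsets.

Let $\delta$ be the endomorphism of $[n]^*$ that sends $a$ to the decreasing word on $[n]\setminus\{\bar a\}$. For $1\le j<n$, we claim that
$$\Phi_j(\delta(w))_{I^*,J^*}=(j-1)|w|+\Phi_{n-j}(w)_{I,J}.\tag{7}$$
By multiplicativity, it suffices to treat a letter $w=a$ and sets $I\le J$.

A constant chain shows that the left side is at least $j-1$. It is at most $j$, since each track matches at most one letter of a decreasing word. If it equals $j$, the matched letters form a $j$-set that omits $\bar a$. This set lies between $I^*$ and $J^*$, because sorting preserves coordinatewise inequalities. Conversely, any such set gives a constant chain that matches $j$ letters.

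Finally, $\bar a\notin K^*$ if and only if $a\in K$. So the left side equals $j$ exactly when $\Phi_{n-j}(a)_{I,J}=1$. This proves (7).

Now take an identity of $\mathbb G_{n,h}$, and substitute words for its variables to obtain $u,v\in[n]^*$. Then $u\equiv_hv$. Composing the substitution with $\delta$ also gives $\delta(u)\equiv_h\delta(v)$.

Theorem A(b), with $p=q$, shows that $|u|=|v|$. Hence $\Phi_n(u)=\Phi_n(v)$, since $\Phi_n$ records only length. Theorem A(c) and (7) give
$$\Phi_j(u)=\Phi_j(v)\quad\text{and}\quad\Phi_{n-j}(u)=\Phi_{n-j}(v)\qquad(1\le j\le h).$$
These cover all the remaining indices. By Theorem A with $k=n$, the words $u$ and $v$ are equal in $\mathbb P_n$. This proves Theorem B. ∎

**Proof of Corollary C.** The first assertion follows from Theorem B, since $h(n-h)=\lfloor n^2/4\rfloor$.

Let $n\ge4$. Then $\lfloor n^2/4\rfloor\ge n$, so $\mathbb P_n\notin\mathbf V_n$. On the other hand, $\mathbf V_n=\operatorname{var}\mathbb G_n\subseteq\operatorname{var}\mathbb P_n$ by [JM]. This inclusion is therefore strict.

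If $\operatorname{var}\mathbb P_n=\mathbf V_d$, then $d\ge n+1$, and so $\mathbf V_{n+1}\subseteq\operatorname{var}\mathbb P_n$. This contradicts Aird's theorem [A2]. ∎

## References

[A1] T. Aird, *Identities of tropical matrix semigroups and the plactic monoid of rank 4*, Internat. J. Algebra Comput. 32 (2022), 1083–1100.

[A2] T. Aird, *Semigroup identities and varieties of plactic monoids*, arXiv:2304.12131.

[C] C. Choffrut, *Grammic monoids with three generators*, Semigroup Forum 105 (2022), 680–692.

[CKKMO] A. J. Cain, G. Klein, Ł. Kubat, A. Malheiro and J. Okniński, *A note on identities in plactic monoids and monoids of upper-triangular tropical matrices*, arXiv:1705.04596.

[DJK] L. Daviaud, M. Johnson and M. Kambites, *Identities in upper triangular tropical matrix semigroups and the bicyclic monoid*, J. Algebra 501 (2018), 503–525.

[FP] M. Fekete and G. Pólya, *Über ein Problem von Laguerre*, Rend. Circ. Mat. Palermo 34 (1912), 89–120.

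[G] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.

[GV] I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.

[I1] Z. Izhakian, *Semigroup identities in the monoid of triangular tropical matrices*, Semigroup Forum 88 (2014), 145–161.

[I2] Z. Izhakian, *Tropical plactic algebra, the cloaktic monoid, and semigroup representations*, J. Algebra 524 (2019), 290–366.

[JK] M. Johnson and M. Kambites, *Tropical representations and identities of plactic monoids*, Trans. Amer. Math. Soc. 374 (2021), 4423–4447.

[JM] M. Johnson and A. Malheiro, *A new approach to the grammic monoid*, arXiv:2511.22514.

[NY] M. Noumi and Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004), 371–442.

[O] J. Okniński, *Identities of the semigroup of upper triangular tropical matrices*, Comm. Algebra 43 (2015), 4422–4426.

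[V] M. Volkov, *Remark on the identities of the grammic monoid with three generators*, Semigroup Forum 106 (2023), 332–337.
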